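# A short proof of asymptotic completeness for models of the weak interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alvarez and Faupin proved asymptotic completeness for cut-off Hamiltonians describing the decay of $W$ bosons into leptons. We give a short, self-contained proof that uses no Mourre estimate, no propagation estimate in Fock space and no inverse wave operator. The main step is a compactness argument showing that the Hamiltonian has countable spectrum on the space of asymptotic vacua. The proof needs fewer hypotheses, and it gives completeness for the massless model at every value of the coupling constant.

## 1. The theorem

### The model

Let $X=X_1\sqcup X_2\sqcup X_3$ be a finite union of copies of $\mathbb R^3$. A point $\xi=(\sigma,p)$ consists of a label $\sigma$, for species and spin, and a momentum $p$. The three *types* are charged leptons ($X_1$), neutrinos ($X_2$) and $W$ bosons ($X_3$). Put
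$$\mathfrak h=L^2(X),\qquad \mathscr H=\mathcal F_a\big(L^2(X_1\sqcup X_2)\big)\otimes\mathcal F_s\big(L^2(X_3)\big).$$
We write $\Phi_0$ for the vacuum, $d(h)=\int\overline{h(\xi)}\,d(\xi)\,d\xi$ for the annihilation operators, and $d^\sharp$ for $d$ or $d^*$. The number operator of type $i$ is $N_i$, and $N=N_1+N_2+N_3$.

Let $\omega(\sigma,p)=\sqrt{p^2+m_\sigma^2}$, with $m_\sigma>0$ on $X_1$ and $X_3$. For $g\in\mathbb R$ and kernels $G_1,\dots,G_4\in L^2(X_1\times X_2\times X_3)$, set
$$H=H_0+V,\qquad H_0=d\Gamma(\omega),$$
$$V=g\int\big(G_1\,d_1^*d_2^*d_3+G_2\,d_1^*d_2^*d_3^*+G_3\,d_1^*d_2d_3^*+G_4\,d_1^*d_2d_3\big)\,d\xi_1d\xi_2d\xi_3+\text{h.c.},$$
where $d_i=d(\xi_i)$. This contains the model of [AF], with the family and charge indices absorbed into $\sigma$. As there, we consider two cases.

* **Massive case:** all neutrino masses are positive.
* **Massless case:** all neutrino masses vanish, and $G_3=G_4=0$.

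We check in §2 that $H$ is self-adjoint and that $E=\inf\operatorname{spec}H$ is finite. Write $h_t=e^{-it\omega}h$ and $\psi_t=e^{-itH}\psi$. The asymptotic fields are
$$d_\pm^\sharp(h)\psi=\lim_{t\to\pm\infty}e^{itH}d^\sharp(h_t)\psi_t,\qquad h\in\mathfrak h,\quad \psi\in\operatorname{Dom}|H|^{1/2}.\tag{1}$$
The space $\mathscr K_\pm$ of *asymptotic vacua* is the common kernel of the $d_\pm(h)$. We use their largest closed realizations, so $\mathscr K_\pm$ is the orthogonal complement of the ranges of all $d_\pm^*(h)$. The theorem then holds for every closed realization, since each one annihilates the eigenvectors of $H$.

The wave operators $\Omega_\pm:\mathscr K_\pm\otimes\mathscr H\to\mathscr H$ are defined, on a total set of vectors specified in §4, by
$$\Omega_\pm\big(u\otimes d^*(h_1)\cdots d^*(h_n)\Phi_0\big)=d_\pm^*(h_1)\cdots d_\pm^*(h_n)\,u.\tag{2}$$

Finally, let
$$b=\frac i2\Big(\frac{p}{p\cdot\nabla\omega}\cdot\nabla+\nabla\cdot\frac{p}{p\cdot\nabla\omega}\Big),\qquad \beta=\sum_{i=1}^3\sum_{j=1}^4\|b_{(i)}G_j\|_2\in[0,\infty].$$
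Here $b_{(i)}$ is $b$ acting in the variable $p_i$, in the sense of distributions on $\{p_i\ne0\}$.

**Theorem.** *In either case, suppose that the $G_j$ belong to the Sobolev space $\mathbb H^s$ for some $s>1$.*

**(a)** *For every $g\in\mathbb R$, the limits (1) exist, the operators $\Omega_\pm$ are unitary, and $\mathscr K_\pm=\mathscr H_{\rm pp}(H)$.*

**(b)** *If $\beta<\infty$ and $4|g|\beta\le1$, then $H-E$ is unitarily equivalent to $H_0$.*

**(c)** *If $\beta<\infty$ for one choice of positive neutrino masses, then $\beta$ is bounded on every bounded set of neutrino masses. So (b) holds for $|g|\le g_0$, with a single $g_0>0$ for all masses in that set.*

### Previous work and what is new

The best previous result is Theorem 1.1 of Alvarez and Faupin [AF], and I know of no other proof of it. It gives (a) under further conditions on the first derivatives of the kernels, and in the massless case only for small $g$. It gives the equivalence in (b) for small $g$ under the further condition $b_{(i)}b_{(i')}G_j\in L^2$.

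The threshold $g_0$ of [AF] is independent of the neutrino masses in the same sense as ours: the masses enter only through the norms $\|b_{(i)}G_j\|_2$. An example at the end of §6 shows that uniformity for a fixed kernel can fail as a mass tends to infinity. The theorem above thus contains both parts of [AF, Theorem 1.1].

The proof in [AF] follows the method of Dereziński and Gérard [DG1, DG2]; see also [Am, FGS, GP]. It uses partitions of unity in Fock space, a Mourre estimate proved by induction on the energy, four propagation estimates, asymptotic observables and inverse wave operators. The massless case also requires singular Mourre theory, infrared growth bounds and a time-dependent position operator. For the weakly coupled spin-boson model, [DGK] avoids Mourre theory by relying on cluster expansions.

We use none of these tools. They are replaced by two arguments.

1. Adding a multiple of the conserved quantity $N_2-N_1$ gives the massless model a mass gap without changing its scattering theory (§2).
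2. In an asymptotic vacuum, only particles of vanishing momentum can escape to infinity. Such particles carry exactly their rest energy, which forces $H|_{\mathscr K_\pm}$ to have countable spectrum (§5).

Several ingredients are classical. Lemma 1 is an $N_\tau$ estimate [GJ]. Section 4 is the standard construction going back to Høegh-Krohn [HK]; see [DG1, §5]. The incoming/outgoing splitting is that of Enss [En], taken in a translation representation as in [LP]. Factoring off soft particles and comparing with a massive Hamiltonian appear in [FGS], for models with an infrared cut-off. Section 6 is a version of the virial argument of Hübner and Spohn [HS], also used in [AF]. Everything we need beyond textbook operator theory is proved below.

We may assume $s\le2$. We treat $t\to+\infty$, the other direction being symmetric, and write $\mathscr K=\mathscr K_+$.

## 2. Reduction to a Hamiltonian with a mass gap

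**Lemma 1.** *Let $W(F)$ be a monomial in two or three operators $d^\sharp$ of distinct types, with kernel $F\in L^2$. Single out one fermionic factor. Then*
$$\|W(F)\psi\|\le\|F\|_2\,\Big\|\prod\nolimits_i(N_i+1)^{1/2}\psi\Big\|,$$
*where $i$ runs over the types of the remaining factors.*

*Proof.* $W(F)$ shifts $(N_1,N_2,N_3)$ by a fixed vector, so it suffices to bound $\langle\phi,W(F)\psi\rangle$ for $\phi,\psi$ in matching joint eigenspaces. Let $\eta$ denote the remaining variables. Integrate in the chosen fermionic variable first, using $\|d^\sharp(f)\|=\|f\|$, and move the other creation operators onto $\phi$. This gives
$$|\langle\phi,W(F)\psi\rangle|\le\int\|F(\cdot,\eta)\|\,\|A(\eta)\phi\|\,\|B(\eta)\psi\|\,d\eta,$$
where $A$ and $B$ are products of annihilation operators in complementary subsets of the variables $\eta$. Now use Cauchy–Schwarz and $\int_{X_i}\|d(\xi)\psi\|^2d\xi=\|N_i^{1/2}\psi\|^2$. ∎

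Singling out the neutrino gives $\|W(F)(N_1+N_3+1)^{-1}\|\le\|F\|_2$ for cubic monomials. If $F$ is a finite sum of products, then even $W(F)(N_3+1)^{-1/2}$ is bounded, and such $F$ are dense. Hence $V$ is infinitesimally bounded relative to $N_1+N_3$, and so relative to $H_0$. By the Kato–Rellich theorem, $H$ is self-adjoint on $\operatorname{Dom}H_0$ and bounded below.

We shall prove three statements.

* **(A)** The limits (1) exist and $\Omega_+$ is unitary.
* **(B)** $\mathscr K=\mathscr H_{\rm pp}(H)$.
* **(C)** If $\beta<\infty$ and $4|g|\beta\le1$, then $\dim\mathscr H_{\rm pp}(H)\le1$.

Part (a) is (A) and (B). To deduce (b), note that (1) gives $e^{-itH}d_+^\sharp(h)e^{itH}=d_+^\sharp(h_t)$. So $\mathscr K$ reduces $H$, and
$$e^{-itH}\,\Omega_+=\Omega_+\,\big(e^{-itH}|_{\mathscr K}\otimes e^{-itH_0}\big).\tag{3}$$
By (A), $\mathscr K\neq0$. By (B) and (C), it is spanned by one eigenvector, with eigenvalue $\lambda$ say. Then $H$ is unitarily equivalent to $\lambda+H_0$, and necessarily $\lambda=E$.

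In the massless case, fix $0<\kappa<\inf_{X_1}\omega$ and put
$$\omega'=\omega-\kappa1_{X_1}+\kappa1_{X_2},\qquad H_0'=d\Gamma(\omega'),\qquad H'=H_0'+V.$$
Then $\inf\omega'>0$, and $H'$ is self-adjoint as above. Since $G_3=G_4=0$, each eigenspace of $N_2-N_1$ reduces all four Hamiltonians. On it, $H'-H=H_0'-H_0=\kappa(N_2-N_1)$ is a constant. Therefore
$$e^{itH'}e^{-itH_0'}=e^{itH}e^{-itH_0},\qquad \mathscr H_{\rm pp}(H')=\mathscr H_{\rm pp}(H).$$

In particular, the operators $e^{itH}d^\sharp(h_t)e^{-itH}$ are the same for both models. They are bounded relative to $(|H|+1)^{1/2}$ uniformly in $t$, because the fermionic ones are bounded and the bosons are massive. Also, the form domain of $H'$ is dense in that of $H$. So existence of (1) passes from $H'$ to $H$, and $\mathscr K$ and $\Omega_+$ are unchanged. The number $\beta$ is unchanged too. It is thus enough to prove (A)–(C) for $H'$.

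**From now on**, dropping the primes, $\omega(\sigma,p)=\sqrt{p^2+m_\sigma^2}+\kappa_\sigma$ with constants $\kappa_\sigma$, and
$$m_*:=\inf\omega>0.$$
Consequently $N$ is $H$-bounded and $N^{1/2}$ is $|H|^{1/2}$-bounded. The *energy* of a vector means its spectral support for $H$.

## 3. Two tools

### Duhamel's formula

For $\psi\in\operatorname{Dom}N^{1/2}$, define $D\psi\in L^2(X;\mathscr H)=\mathfrak h\otimes\mathscr H$ by $(D\psi)(\xi)=d(\xi)\psi$. One-particle operators act on the first factor. If $q$ is an orthogonal projection preserving the types, then
$$\|qD\psi\|^2=\langle\psi,d\Gamma(q)\psi\rangle.\tag{4}$$

Since $V$ is even in the fermions, the canonical relations give, as forms on $\operatorname{Dom}N$,
$$[d(h),V]=J(h):=\int\overline{h(\xi)}\,J(\xi)\,d\xi.$$
Here $J(\xi)$ is obtained, up to signs, by deleting the factor $d^*(\xi)$ from those monomials of $V$ that contain it. For $\xi\in X_i$, it is $g$ times a sum of four quadratic monomials. The $j$-th has kernel $\pm G_j$ or $\pm\overline{G_j}$, with $\xi_i$ set equal to $\xi$.

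Put $(J\psi)(\xi)=J(\xi)\psi$, $x=i\nabla_p$ and $\langle x\rangle=(1+x^2)^{1/2}$. Each quadratic monomial contains a fermion, so by Lemma 1 the linear map $F\mapsto W(F)\psi$ has norm at most $\|(N+1)^{1/2}\psi\|$. Since $G_j\in\mathbb H^s$, it follows that
$$\|\langle x\rangle^sJ\psi\|\le C\|(H+i)\psi\|,\qquad \|J(h)^\sharp\psi\|\le C\|\langle x\rangle^{-s}h\|\,\|(H+i)\psi\|.\tag{5}$$

For $\psi\in\operatorname{Dom}H$, the vector $e^{itH_0}\psi_t$ is continuous in $\operatorname{Dom}N$ and has derivative $-ie^{itH_0}V\psi_t$ in $\mathscr H$. Differentiating matrix elements of $d(h)$ between two such vectors gives
$$e^{itH}d(h_t)\psi_t=d(h)\psi-i\int_0^te^{irH}J(h_r)\psi_r\,dr.\tag{6}$$
The same formula holds with $d^*$ and $-J(h_r)^*$ in place of $d$ and $J(h_r)$. With $L=\omega\otimes1+1\otimes H$, formula (6) reads
$$e^{itL}D\psi_t=D\psi-i\int_0^te^{irL}J\psi_r\,dr.\tag{7}$$

### The time operator

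On each copy of $\mathbb R^3$, use the coordinates $y=\omega(\sigma,p)$ and $\theta=p/|p|$. Then $dp=\rho(y)\,dy\,d\theta$ with $\rho=|p|\sqrt{p^2+m_\sigma^2}$. Multiplying by $\rho^{1/2}$ and extending by zero to $y<\omega(\sigma,0)$, we regard $\mathfrak h$ as a subspace of
$$\hat{\mathfrak h}=\bigoplus\nolimits_\sigma L^2(\mathbb R\times S^2).$$
On $\hat{\mathfrak h}$, let $\omega$ be multiplication by $y$, and let $T=i\partial_y$. Both are self-adjoint, and
$$e^{it\omega}\,T\,e^{-it\omega}=T+t.\tag{8}$$
Let $\Pi_\pm=1_{\{\pm T>0\}}$ be the outgoing and incoming projections.

**Lemma 2.** *Let $\chi=\chi(p)\in C_c^\infty(\mathbb R^3\setminus\{0\})$ be real.*

*(i) For $r\neq0$, the operator $K_r=\Pi_{\operatorname{sgn}r}\,e^{ir\omega}\chi\langle x\rangle^{-s}:\mathfrak h\to\hat{\mathfrak h}$ is compact, and $\|K_r\|\le C\langle r\rangle^{-s}$.*

*(ii) If $h\in C_c^\infty(X\setminus\{p=0\})$, then $\|\langle x\rangle^{-s}h_t\|\le C\langle t\rangle^{-s}$.*

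*Proof.* The change of variables is smooth near $\operatorname{supp}\chi$. So $\langle T\rangle^a\chi\langle x\rangle^{-a}$ is bounded for $a=0$ and $a=2$, and by interpolation for $a=s$.

For (i), (8) gives $\|\Pi_{\operatorname{sgn}r}e^{ir\omega}\langle T\rangle^{-s}\|\le\langle r\rangle^{-s}$, and $\chi(p)\langle x\rangle^{-s}$ is compact.

For (ii), choose $\chi$ with $\chi h=h$. The adjoint bound and (8) give
$$\|\langle x\rangle^{-s}h_t\|\le C\|\langle T+t\rangle^{-s}h\|\le C'\langle t\rangle^{-s}\|\langle T\rangle^sh\|.\qquad∎$$

## 4. Proof of (A)

**Existence.** For $\psi\in\operatorname{Dom}H$ and $h$ as in Lemma 2(ii), the integrands in (6) and in its analogue for $d^*$ are $O(\langle r\rangle^{-s})$, by (5). So the limits (1) exist for these $h$ and $\psi$. They exist in general by density and the uniform bound
$$\|d^\sharp(h_t)\psi_t\|\le C\|h\|\,\|(|H|+1)^{1/2}\psi\|.$$
The canonical commutation and anticommutation relations pass to the limit as forms.

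**Energy transfer.** The family $e^{itL}D\psi_t$ is bounded by $C\|(|H|+1)^{1/2}\psi\|$. It therefore has a weak limit $D_+\psi$, determined by
$$\langle h\otimes\phi,D_+\psi\rangle=\langle\phi,d_+(h)\psi\rangle.\tag{9}$$
Clearly $D_+e^{-itH}=e^{-itL}D_+$, so $D_+$ intertwines the spectral projections of $H$ and $L$. Hence (9) vanishes when $\psi$ and $h\otimes\phi$ lie in spectral subspaces of $H$ and $L$ for disjoint sets. This has two consequences.

* If $\psi$ has energy at most $\lambda$, then $d_+(h)\psi$ has energy at most $\lambda-m_*$.
* If $\phi$ has bounded energy and $h$ has compact support, then $d_+^*(h)\phi$ has bounded energy.

**Unitarity.** Thus (2) makes sense for $u\in\mathscr K$ of bounded energy and compactly supported $h_k$, each of a single type. By the canonical relations and $d_+(h)u=0$, it preserves inner products and intertwines $1\otimes d^\sharp(h)$ with $d_+^\sharp(h)$. So it extends to an isometry $\Omega_+$. By (3), its range $\mathscr R$ reduces $H$.

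Suppose $\mathscr R^\perp\ne0$. Let $E'=\inf\operatorname{spec}(H|_{\mathscr R^\perp})$, and take $0\ne v\in\mathscr R^\perp$ of energy at most $E'+m_*/2$. For compactly supported $h$, the operator $d_+^*(h)$ preserves the span of the vectors (2), so $d_+(h)v\in\mathscr R^\perp$. This vector has energy below $E'$ and therefore vanishes. Hence $v\in\mathscr K\subset\mathscr R$, a contradiction. ∎

## 5. Proof of (B)

If $\psi$ is an eigenvector, then $\|d_+(h)\psi\|=\lim_t\|d(h_t)\psi\|=0$. Indeed, $h_t\to0$ weakly, and $h\mapsto d(h)\psi$ is an antilinear Hilbert–Schmidt map with kernel $D\psi$. So $\mathscr H_{\rm pp}(H)\subset\mathscr K$.

For the converse, let
$$\mathcal M=\Big\{\sum\nolimits_\sigma n_\sigma\,\omega(\sigma,0):\ n_\sigma\in\{0,1,2,\dots\}\Big\}.$$
This set has finitely many points in each bounded interval. We shall prove
$$\operatorname{spec}(H|_{\mathscr K})\subset\{\text{eigenvalues of }H\}+\mathcal M.\tag{10}$$
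The right side is countable. So (10) makes the spectral measure of every vector in $\mathscr K$ atomic, which proves (B).

Fix $\lambda\in\operatorname{spec}(H|_{\mathscr K})$. For integers $l\ge2$, define the one-particle projections
$$Q_l=1_{\{|p|<1/l\}},\qquad R_l=1_{\{1/l\le|p|\le l\}}.$$

### Step 1. Particles of nonzero momentum do not escape

**Claim.** *There are unit vectors $v_n$, with energy in $[\lambda-\frac1n,\lambda+\frac1n]$, with the following property. For every $l$ there is a finite-rank, type-preserving projection $P\le R_l$ such that*
$$\limsup_n\|(R_l-P)Dv_n\|^2\le\tfrac14.\tag{11}$$

Let $\psi\in\mathscr K\cap\operatorname{Dom}H$, let $t>0$, and let $\chi$ be as in Lemma 2. Applying (7) to $\psi_t$ gives, for every $t'$,
$$D\psi_t=e^{it'L}D\psi_{t+t'}+i\int_0^{t'}e^{irL}J\psi_{t+r}\,dr.$$
We use this identity twice. First apply $\Pi_+\chi$ and let $t'\to+\infty$; the first term tends weakly to zero because $D_+\psi_t=0$. Then apply $\Pi_-\chi$ and take $t'=-t$. The sum of the two results is
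$$\chi D\psi_t=\Pi_-e^{-itL}\chi D\psi+i\int_{-t}^\infty\operatorname{sgn}(r)\,(K_r\otimes e^{irH})\,\langle x\rangle^sJ\psi_{t+r}\,dr.\tag{12}$$
The integral converges in norm, by (5) and Lemma 2. By (8), the first term on the right has norm $\|1_{\{T<-t\}}\chi D\psi\|$, which tends to zero as $t\to\infty$.

Choose cut-offs $\chi_l$ with $R_l\chi_l=R_l$, and unit vectors $u_n\in\mathscr K$ with energy in $[\lambda-\frac1n,\lambda+\frac1n]$. Choose $t_n$ so large that this first term has norm at most $1/n$ for $\psi=u_n$, $t=t_n$ and all $\chi=\chi_l$ with $l\le n$. Put $v_n=e^{-it_nH}u_n$. For any projection $P\le R_l$, (12) with $\chi=\chi_l$ and (5) give
$$\limsup_n\|(R_l-P)Dv_n\|\le C(|\lambda|+2)\int_{\mathbb R}\|(R_l-P)K_r\|\,dr,$$
where $R_l-P$ is extended by zero to $\hat{\mathfrak h}$.

Let $P$ increase to $R_l$ through finite-rank, type-preserving projections. The integrand tends to zero because $K_r$ is compact, and it is dominated by $C\langle r\rangle^{-s}$. This proves the claim.

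### Step 2. Only finitely many modes and soft particles remain

The numbers $\langle v_n,H_0v_n\rangle$ and $\|Dv_n\|^2=\langle v_n,Nv_n\rangle$ are bounded. After passing to a subsequence, $\nu_k=\lim_n\|Q_kDv_n\|^2$ exists for every $k$. The sequence $\nu_k$ is nonincreasing and nonnegative, so it converges. Also $\omega\to\infty$ as $|p|\to\infty$. We can therefore fix $l$ so large that
$$\nu_l-\nu_k\le\tfrac14\quad\text{for all }k>l,\qquad \sup_n\|1_{\{|p|>l\}}Dv_n\|^2\le\tfrac14.$$
Fix $P$ as in (11) for this $l$. For $k>l$ we have the orthogonal decomposition
$$1-P-Q_k=(Q_l-Q_k)+(R_l-P)+1_{\{|p|>l\}}.$$

For a type-preserving projection $q$, the operator $\Gamma(q)$ projects onto the states all of whose particles lie in $\operatorname{Ran}q$. So $1-\Gamma(q)\le d\Gamma(1-q)$. With (4), this gives
$$\liminf_n\|\Gamma(P+Q_k)v_n\|^2\ge1-\tfrac34.$$
If $f\in C_c(\mathbb R)$ and $f(\lambda)=1$, then $f(H)v_n-v_n\to0$. Hence
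$$\|\Gamma(P+Q_k)f(H)\|\ge\tfrac12\qquad\text{for all }k>l.\tag{13}$$
Note that $P$ depends on neither $k$ nor $f$.

### Step 3. Soft particles contribute only their rest energy

Define $H^{(k)}$ from $H$ by two changes. Replace $\omega(\sigma,p)$ by $\omega(\sigma,0)$ for $|p|<1/k$, and set the kernels to zero wherever some $|p_i|<1/k$. The dispersion relation changes by at most $1/k$, and the modified kernels converge to the $G_j$ in $L^2$. By Lemma 1,
$$\|(H^{(k)}-H)(H+i)^{-1}\|\to0.$$
So the $H^{(k)}$ are uniformly bounded below and converge to $H$ in the norm resolvent sense. In particular, $f(H^{(k)}+M)\to f(H+M)$ in norm for every $M\in\mathbb R$.

Factor $\mathscr H$ as the Fock space over $(1-Q_k)\mathfrak h$ tensored with the Fock space over $Q_k\mathfrak h$. Order the fermions so that the operators of the first factor act as $d^\sharp\otimes1$. Then
$$H^{(k)}=\tilde H\otimes1+1\otimes\hat M,\qquad \Gamma(P+Q_k)=\Gamma(P)\otimes1.$$
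Here $\tilde H$ is the restriction of $H^{(k)}$ to the states with no particle in $Q_k\mathfrak h$, and $\hat M=d\Gamma(\omega(\sigma,0))$ has spectrum in $\mathcal M$. Decomposing into eigenspaces of $\hat M$ gives
$$\|\Gamma(P+Q_k)f(H^{(k)})\|\le\sup_{M\in\mathcal M}\|\Gamma(P)f(H^{(k)}+M)\|.$$
Only a finite set of $M$, independent of $k$, contributes. Letting $k\to\infty$ and using (13), we get
$$\max_{M\in\mathcal M}\|\Gamma(P)f(H+M)\|\ge\tfrac12.\tag{14}$$

Now take $f=f_\delta$, where $f_\delta(y)=\max(0,1-|y-\lambda|/\delta)$ and $0<\delta\le1$. Only the finitely many $M\le\lambda+1-E$ contribute, and
$$\Gamma(P)f_\delta(H+M)=\big[\Gamma(P)1_{\{H\le\lambda+1\}}\big]\,f_\delta(H+M).$$
The operator in brackets is compact, because $\Gamma(P)(N+1)^{-1}$ is compact and $N$ is $H$-bounded.

If no $\lambda-M$ were an eigenvalue of $H$, each of the self-adjoint operators $f_\delta(H+M)$ would tend strongly to zero as $\delta\to0$. The left side of (14) would then tend to zero, which is impossible. This proves (10), and with it (B). ∎

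## 6. Weak coupling

### Proof of (C)

We first check that $G_j$, as a function of $\xi_i$, lies in $\operatorname{Dom}T$, with $TG_j=b_{(i)}G_j$. In the coordinates $(y,\theta)$, the vector field $p/(p\cdot\nabla\omega)$ is $\partial_y$, and its divergence is $\rho'/\rho$. Hence $b=\rho^{-1/2}\,i\partial_y\,\rho^{1/2}$. So $\beta<\infty$ says that $\rho^{1/2}G_j$ is a vector-valued $\mathbb H^1$ function on the half-line $y>y_0=\omega(\sigma,0)$.

Its boundary value at $y_0$ is zero. Indeed, $|p_i|^{-1}G_j\in L^2$ by Hardy's inequality, whereas $|p|^{-2}=[(y-y_0)(y-y_0+2m_\sigma)]^{-1}$ is not integrable at $y_0$. The extension by zero thus lies in $\operatorname{Dom}T$. The same holds for $\overline{G_j}$, and the argument for (5) gives
$$\|TJ\psi\|\le|g|\beta\,\|(N+1)^{1/2}\psi\|.\tag{15}$$

Let $H\psi=\lambda\psi$ with $\|\psi\|=1$, and put $v=D\psi$ and $w=-J\psi$. Differentiating (7) at $t=0$ shows that $v\in\operatorname{Dom}L$ and $(L-\lambda)v=w$. On $\hat{\mathfrak h}\otimes\mathscr H$ we have $Le^{irT}=e^{irT}(L+r)$, so
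$$r\langle v,e^{irT}v\rangle=\langle e^{-irT}w,v\rangle-\langle v,e^{irT}w\rangle.$$
Differentiating at $r=0$ gives $\|v\|^2\le2\|v\|\,\|Tw\|$. With (15) and $4|g|\beta\le1$, we obtain
$$\langle\psi,N\psi\rangle=\|v\|^2\le4\|Tw\|^2\le\tfrac14\big(\langle\psi,N\psi\rangle+1\big).$$
Hence $\langle\psi,N\psi\rangle\le\frac13$, and so $|\langle\Phi_0,\psi\rangle|^2\ge\frac23$. By Bessel's inequality, $H$ cannot have two orthogonal normalized eigenvectors. ∎

### Proof of (c)

Write $r=|p|$ and $\varepsilon_m=\sqrt{r^2+m^2}$. For a particle of mass $m$, the operator $b$ is
$$b^m=i\Big(\frac{\varepsilon_m}{r}\,\partial_r+\frac{\varepsilon_m}{2r^2}+\frac1{2\varepsilon_m}\Big)=\frac{\varepsilon_m}{\varepsilon_{m_0}}\,b^{m_0}+\frac i2\Big(\frac1{\varepsilon_m}-\frac{\varepsilon_m}{\varepsilon_{m_0}^2}\Big).$$
Let $m_0>0$, $0\le m\le m_1$ and $c=\max(1,m_1/m_0)$. Then $\varepsilon_m/\varepsilon_{m_0}\le c$, and the last term has modulus at most $c/(2r)$. By Hardy's inequality,
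$$\|b^m_{(2)}G_j\|_2\le c\,\big(\|b^{m_0}_{(2)}G_j\|_2+\|\nabla_{p_2}G_j\|_2\big)$$
on each neutrino component. The other terms of $\beta$ do not involve the neutrino masses. This completes the proof of the theorem. ∎

### Why the masses in (c) must be bounded

This example is not needed for the proof. Let the only nonzero kernel be $G_3=f(p_2)u(p_1,p_3)$, on a single component, with $f\in C_c^\infty(\mathbb R^3\setminus\{0\})$ real and normalized. Put $\omega_{13}=\omega(\xi_1)+\omega(\xi_3)$ and $u=\sum_{k\ge k_0}k^{-1}u_k$. Here the $u_k$ are normalized translates of one small bump function, supported where $\omega_{13}\in[2^k+1,2^k+2]$ and $|p_1|,|p_3|\ge1$. All kernel hypotheses, here and in [AF], hold for every neutrino mass $m$.

The vacuum is an eigenvector. On the invariant subspace (one neutrino) $\oplus$ (one lepton and one $W$), the interaction has rank two. For $m=2^k$, a number $\lambda\in[m-1,m-1/m]$ is an eigenvalue there if
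$$g^2\,\langle f,(\varepsilon_m-\lambda)^{-1}f\rangle\,\langle u,(\omega_{13}-\lambda)^{-1}u\rangle=1.$$
For large $k$, the second inner product lies between $k^{-2}/4$ and $2k^{-2}$. The first is at most $1$ at $\lambda=m-1$, and at least a constant times $2^k$ at $\lambda=m-1/m$. So for any $g\ne0$ and large $k$, the equation has a solution. Then $H$ has two eigenvalues, and $H-E$ is not unitarily equivalent to $H_0$.
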